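\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\xb}{\bar x}
\newcommand{\zb}{\bar z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\GeV}{\mathrm{GeV}}
\renewcommand{\Re}{\mathrm{Re}}

\title{Two-photon exchange without a hadronic model for\\ radiative return at charm and $B$ factories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a QCD calculation of the charge-even initial--final interference corrections to $e^+e^-\to\pi^+\pi^-\gamma$ at next-to-leading order, for pion pairs with mass $M\ll\sqrt s$. These corrections involve the amplitude $\gamma^*\gamma^*\to\pi^+\pi^-\gamma$, for which generators so far rely on models. At leading power in $M/\sqrt s$ and lowest order in $\alpha_s$ we express it through the two-pion distribution amplitude, which includes $\pi\pi$ rescattering, and obtain the one-loop kernel in closed form. The virtual correction rescales the longitudinal initial-state-radiation amplitude and is not enhanced by the $\rho$. It lowers the longitudinal--transverse term of the angular distribution by $0.3$--$0.8\%$. After azimuthal integration the corrections are of order $\alpha M^2/s$. We compute only part of this remainder, but that part already exceeds the current form-factor estimate by more than one order of magnitude at $4\,\GeV$ and two at $10\,\GeV$.
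\end{abstract}

\section{Introduction}\label{sec:intro}

Radiative-return experiments supply much of the input for the data-driven determination of the hadronic vacuum polarisation. Their most important channel is
\begin{equation}\label{eq:process}
 e^-(p_1)\,e^+(p_2)\to\pi^+(q_+)\,\pi^-(q_-)\,\gamma(k)\,,
\end{equation}
where the photon is due to initial-state radiation (ISR) or final-state radiation (FSR). The Monte Carlo comparison of~\cite{RMCL} found that the accuracy for this process is limited by the treatment of the pion structure at next-to-leading order (NLO).

Of particular concern are the terms in which the hard photon is emitted from the leptons in one amplitude and from the hadrons in the other. They contain two-photon exchange (2PE). Their $C$-even part, which we call the interference class, survives symmetric cuts and thus enters the measured form factor. It requires the 2PE-FSR amplitude, built from $\gamma^*\gamma^*\to\pi^+\pi^-\gamma$. Since the pions are in a $P$-wave, this amplitude contains the $\rho$ resonance and could be enhanced~\cite{Abbiendi,RMCL}. No model-independent estimate was available in~\cite{RMCL}.

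The original calculation used scalar QED with an overall form factor~\cite{Campanario}. Form factors have since been moved inside the loops, through vector-meson dominance~\cite{Liverpool,Pavia1} and through dispersion relations (FsQED)~\cite{Pavia2,McMule}. Neither approach generates the $\rho$ in the final pair of the 2PE-FSR amplitude. A first estimate of resonant terms, from pseudoscalar poles with vector-meson dominance, was given in~\cite{Pavia2}. The authors of~\cite{McMule} consider their FsQED value for these terms merely indicative of the theory error.

In this article we compute the interference class in QCD, to first order in
\begin{equation}
 \lambda=M/\sqrt s\,,\qquad M^2=(q_++q_-)^2\,,\qquad s=(p_1+p_2)^2\,,
\end{equation}
for a photon at large angle. This is the situation at BaBar, Belle~II, and BESIII. The main results are the kernel~\eqref{eq:kernel}, the real-emission amplitude~\eqref{eq:real}, and the angular distribution~\eqref{eq:main}. The expansion does not apply to KLOE.

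We build on several known ideas. Two-pion distribution amplitudes were developed in~\cite{DGPT,Polyakov} and have been used for tree-level FSR~\cite{LuSchmidt,BaBar,PireSong}. The dominance of photon fragmentation in exclusive vector-meson production is discussed in~\cite{Bodwin,Davier}, and distribution amplitudes were applied to 2PE in electron--proton scattering in~\cite{BK,KV}. Our partonic diagrams belong to the one-loop five-parton amplitudes of~\cite{KST,Signer}. We evaluate them directly in the required collinear configuration. To our knowledge, neither the factorised 2PE-FSR amplitude nor its consequences for~\eqref{eq:process} have been given before.

Section~\ref{sec:setup} describes the hadronic input and the power counting. The amplitudes are derived in Section~\ref{sec:amp}. In Section~\ref{sec:res} we discuss the cross section for the BESIII-like and $B$ scenarios of~\cite{RMCL}, and Section~\ref{sec:out} lists what remains open.

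\section{Computational setup}\label{sec:setup}

\subsection{Kinematics and hadronic input}

Let $\theta$ be the centre-of-mass angle between the electron and $q=q_++q_-$. We define
\begin{equation}
 x=\tfrac12(1-\cos\theta)\,,\qquad \xb=1-x\,,\qquad w=\sqrt{x\xb}\,,
\end{equation}
and assume $x,\xb\gg\lambda^2$. A bar on a fraction always denotes its complement. In the rest frame of the pair, the $\pi^+$ has velocity $\beta$ and polar angle $\theta^*$ with respect to the flight direction of the pair. Its azimuth $\phi^*$ is measured from the half-plane containing the electron. We write $P=p_1+p_2$ and let $n$ be the light-like vector along $q$, so that $P=n+k$ up to $\cO(\lambda^2)$.

The pion form factor $F\equiv F_\pi(M^2)$ and the distribution amplitudes are defined by
\begin{align}
 \la\pi^+\pi^-|j^\mu_{\rm em}|0\ra&=F\,(q_+-q_-)^\mu\,,\\
 \la\pi^+\pi^-|\bar\psi_f(\sigma k)\,\slashed k\,\psi_f(0)|0\ra&=n\cdot k\int_0^1\dd z\,e^{iz\sigma\,n\cdot k}\,\Phi_f(z,\theta^*,M^2)\,,
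\end{align}
with a gauge link understood. We need the following properties~\cite{Polyakov}. For a $C$-odd pair in the isospin limit, $\Phi_u=-\Phi_d\equiv\Phi$ is symmetric under $z\leftrightarrow\zb$, and
\begin{equation}\label{eq:gda}
 \Phi=F\beta\cos\theta^*\,\varphi(z)+(F\text{-wave and higher})\,,\quad
 \varphi(z)=6z\zb\Big[1+\sum_{m=2,4,\dots}a_m\,C^{3/2}_m(2z-1)\Big].
\end{equation}
In the elastic region Watson's theorem gives every $P$-wave moment the phase of $F$. The coefficients $a_m(M^2)$ are therefore real and free of the $\rho$ pole, at which they reduce to the moments of a longitudinal $\rho$. They vanish logarithmically at large renormalisation scale, as do the higher waves.

\subsection{Power counting}\label{sec:power}

We use the analysis of leading regions~\cite{LS,CFS} that underlies collinear factorisation for $\gamma^*\gamma\to\pi\pi$~\cite{DGPT,Freund}. The statements of this subsection hold at that standard, i.e., as perturbative power counting up to logarithms, with $M$ counted as a hadronic scale.

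A region consists of a hard part, jets along $p_1$, $p_2$, $k$, and $n$, and soft lines. The largest amplitude has one line between each jet and the hard part. This is ISR with a transverse virtual photon, which we use as the unit. Every further physically polarised line costs a factor $\lambda$. Scalar-polarised gluons build the gauge link.

Exchanged photons that are scalar polarised drop out. If such a photon is collinear to $n$ or $k$, its attachments to the electron and the positron cancel by the Ward identity of the lepton line. If it is collinear to a beam, it is contracted with a conserved hadronic tensor. In particular, 2PE-FSR contains no $\log m_e$, and we set $m_e=0$.

The regions of the 2PE-FSR amplitude are then as follows.
\begin{itemize}
\item[(a)] The hadronic jet is attached through a quark--antiquark pair and the real photon is pointlike. This is $\cO(\alpha\lambda)$. Two gluons are excluded, because three photon vertices produce a $C$-odd state.
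\item[(b)] A further parton enters the jet, or the real photon is resolved into partons. This is $\cO(\alpha\lambda^2)$.
\item[(c)] One quark carries nearly all of $n$. This is the endpoint of (a). It is power suppressed because the convolution over $z$ converges, as Section~\ref{sec:kernel} shows.
\item[(d)] The hadronic jet is attached through one exchanged photon only, and the other turns into the real photon. Without a link between these two jets, this is just the wave-function renormalisation of ISR. The link has to be soft. Both jets are outgoing and colour neutral, so there is no Glauber pinch and ultrasoft gluons decouple. Momenta of order $M$ raise both photon virtualities to $M\sqrt s$. The first propagator then loses a factor $\lambda$ relative to $1/M^2$. The conversion of the second photon is a power correction to the current correlator, at most $M^2/(M\sqrt s)$. The region is $\cO(\alpha\lambda^2)$ or smaller.
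\end{itemize}

Only (a) contributes at first order in $\lambda$. The massless quark line conserves chirality at every order in $\alpha_s$, and the axial operator has no two-pion matrix element by parity. Hence the pair is described by $\Phi$ alone, has helicity zero, and the amplitude does not depend on $\phi^*$.

In the FSR and 2PE-ISR amplitudes the pair is $C$-even and needs at least two lines to the hard part. These amplitudes are $\cO(\lambda)$ and $\cO(\alpha\lambda)$, so their interference is $\cO(\alpha\lambda^2)$.

We turn to real corrections with a second photon $k_2$. Each term of the interference class has the hard photon emitted once from the hadrons, which costs a factor $\lambda$. It also has $k_2$ emitted once from the leptons and once from the hadrons. If $k_2$ lies in the hadronic jet, the cancellation between electron and positron costs a second factor $\lambda$. If $k_2$ is soft and outside the jet, the neutrality of the jet does the same. For hard $k_2$ outside the jet, every amplitude with emission from the hadrons is $\cO(\lambda)$.

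To first order in $\lambda$, the interference class thus has just two terms:
\begin{equation}\label{eq:two}
 \text{(2PE-FSR)}\times\text{(ISR)}^*\qquad\text{and}\qquad\text{(double FSR)}\times\text{(double ISR)}^*\,.
\end{equation}
In both, a helicity-zero pair multiplies a pair with helicity $\pm1$. Both vanish upon integration over $\phi^*$, at any order in $\alpha_s$.

\subsection{Initial-state radiation}

For the virtual correction we set $s=1$ and choose spinors with $\la nk\ra=[kn]=1$ and
\begin{equation}
 |1\ra=\sqrt{\xb}\,|n\ra+\sqrt x\,|k\ra\,,\qquad |2\ra=\sqrt x\,|n\ra-\sqrt{\xb}\,|k\ra\,,
\end{equation}
and likewise for square brackets. A vector $V=(V_n,V_k,V_+,V_-)$ has components
\begin{equation}
 V_n=\la k|V|k]\,,\quad V_k=\la n|V|n]\,,\quad V_+=-\la k|V|n]\,,\quad V_-=-\la n|V|k]\,,
\end{equation}
with $V^2=V_nV_k-V_+V_-$. Then $p_1=(\xb,x,w,w)$, $p_2=(x,\xb,-w,-w)$, $q=(1,M^2,0,0)$, and
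\begin{equation}
 q_+-q_-=\beta\,\big(\cos\theta^*,\,-M^2\cos\theta^*,\,M\sin\theta^*e^{i\phi^*},\,M\sin\theta^*e^{-i\phi^*}\big)\,.
\end{equation}
We use vertices $ie\,e_f\gamma^\mu$, the lepton chain $\la2|\cdots|1]$, and a photon of positive helicity. With $p_2$ as reference vector only one ISR diagram survives. Restoring $s$, it gives
\begin{equation}\label{eq:isr}
 \cA_{\rm ISR}=\frac{\sqrt2e^3F}{M^2}\,\frac{\la2|(\slashed q_+-\slashed q_-)\slashed q|2\ra}{\la1k\ra\la2k\ra}
 =-\frac{\sqrt2e^3F\beta}{M}\bigg[\sqrt{\frac{\xb}{x}}\,\sin\theta^*e^{i\phi^*}-2\lambda\cos\theta^*+\cO(\lambda^2)\bigg].
\end{equation}
The two terms correspond to a transverse and a longitudinal virtual photon.

\section{Mixed corrections}\label{sec:amp}

\subsection{Two-photon-exchange integrand}

In region (a) we need the six diagrams for $e^+e^-\to\gamma^*\gamma^*\to f(zn)\,\bar f(\zb n)\,\gamma(k)$ in which the real photon leaves the quark line. A quark chain $\Gamma$ is replaced by
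\begin{equation}
 \tfrac14\int_0^1\dd z\,\Phi_f\,\big(\la n|\Gamma|n]+[n|\Gamma|n\ra\big)\,.
\end{equation}
Reversing the second chain turns it into the first with $z\leftrightarrow\zb$, so it is enough to compute the first.

We take $\slashed\varepsilon^*=\sqrt2\,(|k]\la n|+|n\ra[k|)$, which removes emission from the outgoing quark. Let the virtual photon next to the quark have momentum $\ell$ and index $\mu$, and put $a=zn-\ell$ and $b=a+k$. The two remaining insertions give
\begin{equation}\label{eq:W}
 \sqrt2\,\bigg\{\frac{\la n|\gamma^\mu\slashed a|n\ra\,[k|\slashed b\gamma^\nu|n]}{a^2\,b^2}+\frac{\la n|\gamma^\mu\slashed a\gamma^\nu|k]}{\zb\,a^2}\bigg\}\,.
\end{equation}
This is contracted with $\la2|\gamma_\nu\slashed c\gamma_\mu|1]/c^2$, where $c=p_1-\ell$ (direct ordering), and with $\la2|\gamma_\mu\slashed c\gamma_\nu|1]/c^2$, where $c=\ell-p_2$ (crossed ordering). The five denominators are
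\begin{equation}
 D_\gamma=\ell^2\,,\quad D_{\gamma'}=(\ell-P)^2\,,\quad D_e=c^2\,,\quad D_a=a^2\,,\quad D_b=b^2\,,
\end{equation}
and we call their product $D$.

Individual diagrams are infrared divergent, and we work in $4-2\epsilon$ dimensions. There are no ultraviolet divergences. The $\epsilon$-dimensional parts of the numerators multiply finite integrals and drop out. Thus we may use $\la i|\gamma^\mu|j]\la l|\gamma_\mu|m]=2\la il\ra[mj]$. Collecting the couplings and using the symmetry of $\Phi_f$, we obtain
\begin{equation}\label{eq:fact}
 \cA_{\rm 2PE}=-\frac{\sqrt2e^3}{\sqrt s}\,\frac{\alpha}{2\pi}\sum_fe_f^3\int_0^1\dd z\,\Phi_f\,I(z,x)\,,\qquad I=I_{\rm d}+I_{\rm c}\,,
\end{equation}
where
\begin{align}
 I_{\rm d}&=\int_\ell\frac1D\Big\{\la n|c|n]\,uv+\frac{D_b}{\zb}\,\la n|c|k]\,g\Big\}\,,\\
 I_{\rm c}&=\int_\ell\frac{\la n2\ra}D\Big\{[1n]\,\la n|\slashed a\slashed c\slashed a|k]+\frac{D_b}{\zb}\,[1k]\,2a\cdot c\Big\}\,.
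\end{align}
Here $\int_\ell=\int\dd^d\ell/(i\pi^{d/2})$, with the usual overall factor $r_\Gamma=1+\cO(\epsilon)$ removed, and
\begin{equation}
\begin{gathered}
 u=\la n|a|1]=\sqrt x\,\ell_--\sqrt{\xb}\,\ell_k\,,\qquad v=\la2|a|k]=\sqrt x\,\ell_--\sqrt{\xb}\,(z-\ell_n)\,,\\
 g=\la2|a|1]=x\ell_--\xb\ell_+-w(z-\ell_n+\ell_k)\,.
\end{gathered}
\end{equation}
Because quark and antiquark are parallel, the denominators are linearly dependent,
\begin{equation}\label{eq:pf}
 \ell_k=(D_\gamma-D_a)/z\,,\qquad 1-\ell_k=(D_{\gamma'}-D_b)/\zb\,,
\end{equation}
and the pentagons split into boxes. For the direct ordering we have
\begin{equation}\label{eq:dir}
 \la n|c|n]=x(1-\ell_k)-\xb\ell_k\,,\qquad \la n|c|k]\,g=uv+\xb D_a-wg\,.
\end{equation}
For the crossed ordering we have $\la n2\ra[1n]=-w$, $\la n2\ra[1k]=\xb$, and
\begin{equation}\label{eq:cro}
 2a\cdot c=-z\xb-D_a-D_e\,,\qquad \la n|\slashed a\slashed c\slashed a|k]=-(z\xb+D_e)\,\ell_-+wD_a\,.
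\end{equation}
The term $D_e\ell_-$ integrates to zero, since no transverse direction is left in it.

\subsection{Box integrals}

Omitting $D_a$, $D_b$, $D_\gamma$, or $D_{\gamma'}$ leaves a box with one massive leg. With the Feynman parameters ordered as in Table~\ref{tab:box}, we define
\begin{equation}
 [N]=\Gamma(2+\epsilon)\int\dd^3t\,\frac{N}{\Delta^{2+\epsilon}}\,,\qquad \Delta=S\,t_0t_2+T\,t_1t_3+U\,t_0t_3\,.
\end{equation}
Negative invariants carry $-i0$. We also need
\begin{gather}
 E(S)=\frac{S^{-\epsilon}}{\epsilon^2}\,,\qquad \tau(S,U)=\frac{E(S)-E(U)}{S-U}\,,\qquad L(S,U)=\frac{\log(S/U)}{S-U}\,,\\
 R(S,T;U)=\Li\Big(1-\frac SU\Big)+\Li\Big(1-\frac TU\Big)+\log\frac SU\log\frac TU-\frac{\pi^2}6\,.
\end{gather}
The scalar box and its six-dimensional counterpart are~\cite{BDK}
\begin{equation}
 [1]=\frac{2}{ST}\big\{E(S)+E(T)-E(U)+R\big\}\,,\qquad K\equiv\int\frac{\dd^3t}{\Delta}=\frac{R}{U-S-T}\,.
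\end{equation}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c|c|c}
omitted & $t_0,t_1,t_2,t_3$ & $(S,T,U)$ & $U-S-T$ & $u/\sqrt{\xb}$ & $v/\sqrt{\xb}$\\ \hline\hline
$b$ & $\gamma',e,\gamma,a$ & $(-1,\,zx,\,-\zb)$ & $z\xb$ & $-t_0$ & $\zb(t_0+t_1)-zt_2$\\
$a$ & $\gamma,e,\gamma',b$ & $(-1,\,\zb\xb,\,-z)$ & $\zb x$ & $-t_2-t_3$ & $\zb(t_1+t_2)-zt_0$\\
$\gamma'$ & $e,\gamma,a,b$ & $(zx,\,-z,\,\zb\xb)$ & $\xb$ & $-t_3$ & $\zb t_0-zt_1$\\
$\gamma$ & $e,\gamma',b,a$ & $(\zb\xb,\,-\zb,\,zx)$ & $x$ & $-t_1-t_2$ & $\zb(t_0+t_1)$
\end{tabular}
\caption{The boxes of the direct ordering, labelled by the omitted propagator, with $u$ and $v$ after the shift of $\ell$. For the crossed ordering, $x\leftrightarrow\xb$ in $S$, $T$, and $U$.}
\label{tab:box}
\end{table}

Following~\cite{BDK}, we reduce numerators through integration by parts in the $t_i$,
\begin{equation}
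 [\partial_i\Delta]=[1]^{(i)}-K\,,\qquad [t_j\partial_i\Delta]=[t_j]^{(i)}+\delta_{ij}K-2\int\dd^3t\,\frac{t_j}{\Delta}\,,
\end{equation}
where $[N]^{(i)}=\Gamma(1+\epsilon)\int\dd^2t\,N\Delta^{-1-\epsilon}$ is the triangle with $t_i=0$. This yields
\begin{equation}\label{eq:red}
\begin{aligned}
 S[t_0]&=\tau(T,U)-K\,, & T[t_3]&=\tau(S,U)-K\,,\\
 T[t_1]+U[t_0]&=E(S)/S-K\,, & S[t_2]+U[t_3]&=E(T)/T-K\,,\\
 S[t_0(t_2+t_3)]&=L(T,U)\,, & T[t_3(t_0+t_1)]&=L(S,U)\,,\\
 S[t_0t_2]&=K_\nu\,, & T[t_1t_3]&=K_\mu\,.
\end{aligned}
\end{equation}
To define the last two quantities, substitute $t=(y\mu,\,y\bar\mu,\,\bar y\bar\nu,\,\bar y\nu)$. Then $K=\int\dd\mu\,\dd\nu/\delta$ with $\delta=S\mu\bar\nu+T\bar\mu\nu+U\mu\nu$, and $K_\mu$, $K_\nu$ are the same integral with numerator $\mu$, $\nu$. Integrating $\partial_\nu\log\delta$ and $\partial_\mu\log\delta$ over the unit square gives
\begin{equation}
\begin{aligned}
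 (U-S-T)K_\mu&=\log(U/S)+T\,L(T,U)-TK\,,\\
 (U-S-T)K_\nu&=\log(U/T)+S\,L(S,U)-SK\,.
\end{aligned}
\end{equation}

A box with numerator $uv$ equals $J=[uv]+\xb K$, where the second term arises from the part quadratic in the shifted loop momentum. From Table~\ref{tab:box} and~\eqref{eq:red} we find
\begin{subequations}\label{eq:J}
\begin{align}
 J_b&=-(1-z\xb)K_b+x\,L(zx,-\zb)+\frac{\log\zb}{z}+\xb\zb\,\tau(zx,-\zb)\,,\\
 J_a&=E(\zb\xb)+z\,\tau(-1,-z)-zxK_a-\frac{\log z}{\zb}-\xb\,L(\zb\xb,-z)\,,\\
 J_{\gamma'}&=-xK_{\gamma'}+L(\zb\xb,-z)+x\,L(zx,\zb\xb)\,,\\
 J_\gamma&=\frac{E(\zb\xb)}{\zb}-\frac{zx}{\zb}\big\{\tau(zx,-\zb)-K_\gamma\big\}-L(zx,-\zb)-\xb\,L(zx,\zb\xb)\,.
\end{align}
\end{subequations}

\subsection{The kernel}\label{sec:kernel}

In box $b$ we have $g=-wz(1-t_3)$. Equations~\eqref{eq:pf}, \eqref{eq:dir}, and~\eqref{eq:J} then give
\begin{align}
 I_{\rm d}&=\frac x{\zb}J_{\gamma'}+\frac{\xb}{\zb}J_b+\frac{\xb}{z}(J_a-J_\gamma)+\frac{\xb}{\zb}\big\{E(-1)+zx\,[1-t_3]_b\big\}\nonumber\\
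 &=\frac{\xb}{\zb}\Big\{\mathcal E-E(zx)-E(\zb\xb)-\Sigma(x)+\Big(1-\frac{x^2}{\xb^2}\Big)R_{\gamma'}\Big\}+\frac{\Lambda}{z\zb}\,,\label{eq:Id}
\end{align}
where $\Sigma=R_a+R_b+R_\gamma+R_{\gamma'}$ and
\begin{align}
 \mathcal E&=E(-z)+E(-\zb)-2E(-1)-\tau(-1,-\zb)\,,\\
 \Lambda&=\xb(\log x+i\pi)+(xz-\xb^2\zb)\,L(\zb\xb,-z)+(x^2z+\xb^2\zb)\,L(zx,\zb\xb)\,.
\end{align}
For the crossed ordering we insert the sum of the two identities~\eqref{eq:pf} into the term linear in $\ell_-$. In each box $\ell_-\to-wt_e$, with $t_e$ the parameter of the lepton propagator. With~\eqref{eq:cro} and~\eqref{eq:red} this leads to
\begin{align}
 I_{\rm c}&=-x\xb^2\Big\{[t_e]_\gamma-[t_e]_a+\frac z{\zb}\big([t_e]_{\gamma'}-[t_e]_b\big)\Big\}-x\xb\,[1]_a-\frac{\xb}{\zb}\big\{z\xb\,[1]_b+E(-1)-\tau(-1,-\zb)\big\}\nonumber\\
 &=\frac{\xb}{\zb}\big\{-\mathcal E+E(z\xb)+E(\zb x)+\Sigma(\xb)\big\}\,.\label{eq:Ic}
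\end{align}
All poles cancel in the sum of~\eqref{eq:Id} and~\eqref{eq:Ic}, since
\begin{equation}
 E(z\xb)+E(\zb x)-E(zx)-E(\zb\xb)=-\log\frac z{\zb}\,\log\frac x{\xb}+\cO(\epsilon)\,.
\end{equation}

The dilogarithms in $\Sigma$ can be eliminated. For the cyclic sequence $Y_j=(-1,\zb\xb,-\zb,-z,zx)$, the five functions $R(Y_j,Y_{j+1};Y_{j+3})$ are the four terms of $\Sigma$ and one term independent of $x$. Their dilogarithms pair up with inverse arguments, and $\Li(1-r)+\Li(1-1/r)=-\frac12\log^2r$ gives
\begin{equation}
 \sum_jR(Y_j,Y_{j+1};Y_{j+3})=\sum_j\log Y_j\,\big(\log Y_{j+1}-\log Y_{j+2}\big)-\frac{5\pi^2}6\,.
\end{equation}
Hence $\Sigma(\xb)-\Sigma(x)=-3\log(z/\zb)\log(x/\xb)$. With
\begin{equation}
 \xi_1=\frac{zx}{\zb\xb}\,,\qquad\xi_2=-\frac z{\zb\xb}-i0\,,\qquad\psi(\xi)=\frac{\log\xi}{\xi-1}\,,
\end{equation}
the kernel reads
\begin{equation}\label{eq:kernel}
\begin{aligned}
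 z\zb\,I(z,x)={}&-4z\xb\,\log\frac z{\zb}\,\log\frac x{\xb}+z\,\frac{\xb-x}{\xb}\,R(\xi_1,\xi_2;1)+\xb\,(\log x+i\pi)\\
 &+(x\xi_1+\xb)\,\psi(\xi_1)+(\xi_1-\xb)\,\psi(\xi_2)\,.
\end{aligned}
\end{equation}

Besides the cancellation of the poles, three limits test this result.
\begin{itemize}
\item For $z\to0$ the last three terms cancel, and $I$ grows at most like $\log^2z$. No $1/z$ pole is allowed, since emission from the quark leg vanishes for this helicity.
\item For $x\to1$ the kernel vanishes, as angular-momentum conservation demands. Here $R\to i\pi\xb/z$ cancels against the $\psi$ terms.
\item For $z\to1$ the antiquark hands its momentum to the photon. With $l_0=\log x+i\pi$ we find
\begin{equation}
 \frac{\zb I}{2\xb}\to2\log\zb\,\log\frac x{\xb}+\frac{l_0}{2\xb}-\frac{1-2x}{4\xb^2}\,(l_0^2+\pi^2)\,.
\end{equation}
This is the known two-photon box for $e^+e^-\to f\bar f$~\cite{Hollik}, with an infrared cutoff of order $\zb\sqrt s$.
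\end{itemize}
The endpoint singularities are thus at most $\log\zb/\zb$, and the convolution~\eqref{eq:fact} converges.

\subsection{Real corrections}

The second term of~\eqref{eq:two} needs the amplitude for emitting both photons from the quark line. Now $P=n+k_1+k_2$, and we restore $s$. Let $j^\mu$ be the lepton current, and use $n$ as reference vector for both photons. A positive-helicity photon then cannot be next to $\la n|$, and a negative-helicity photon cannot be next to $|n]$.

For two positive helicities, the two surviving diagrams are $[k_1k_2]$ and $[k_2k_1]$ times the same factor, and they cancel. The same holds for two negative helicities. For opposite helicities we take $\varepsilon_1^{*\mu}=\la n|\gamma^\mu|k_1]/(\sqrt2\la nk_1\ra)$ and $\varepsilon_2^{*\mu}=[n|\gamma^\mu|k_2\ra/(\sqrt2[k_2n])$. The orderings $(2,j,1)$, $(2,1,j)$, and $(j,2,1)$ survive and give, in this order,
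\begin{multline}\label{eq:real}
 \cA_{\rm FF}=\frac{e^4}{s\,\la nk_1\ra[k_2n]}\sum_fe_f^3\int_0^1\dd z\,\Phi_f\,\bigg\{\frac{\la k_2|\slashed j|k_1]}{z\zb}\\
 +\frac{\la k_2n\ra\,[k_1|(z\slashed n+\slashed k_2)\slashed j|n]}{z\,(zn+k_1+k_2)^2}
 +\frac{[nk_1]\,\la n|\slashed j(\zb\slashed n+\slashed k_1)|k_2\ra}{\zb\,(\zb n+k_1+k_2)^2}\bigg\}\,.
\end{multline}
For $j\to P$ the bracket is proportional to $1/(z\zb)-1/z-1/\zb=0$, as gauge invariance requires.

This amplitude stays finite when either photon is soft. In each collinear limit, at most one of $\cA_{\rm FF}$ and the usual double-ISR amplitude has an inverse-angle singularity. Their interference is therefore integrable and needs no subtraction. It vanishes linearly with the energy allowed for the second photon.

\section{Results}\label{sec:res}

\subsection{Angular distribution}

Equation~\eqref{eq:fact} holds for all partial waves. For the $P$-wave in~\eqref{eq:gda}, and with $e_u^3-e_d^3=1/3$, it combines with~\eqref{eq:isr} to
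\begin{equation}\label{eq:total}
 \cA_{\rm ISR}+\cA_{\rm 2PE}=-\frac{\sqrt2e^3F\beta}{M}\bigg[\sqrt{\frac{\xb}{x}}\,\sin\theta^*e^{i\phi^*}-2\lambda\cos\theta^*\Big(1-\frac{\alpha}{12\pi}\,G(x)\Big)\bigg]\,,
\end{equation}
where $G(x)=\int_0^1\dd z\,\varphi(z)\,I(z,x)$. The 2PE-FSR amplitude does contain the $\rho$, but only through the same factor $F$ as ISR. At this power, rescattering causes no enhancement of the relative correction.

Reversing the lepton helicity exchanges $p_1$ and $p_2$ up to a common sign, i.e., $x\leftrightarrow\xb$ and $\phi^*\to\phi^*+\pi$. Reversing all helicities sends $\phi^*\to-\phi^*$. Summing the four configurations, we obtain the $C$-even distribution
\begin{multline}\label{eq:main}
 \sum|\cA|^2=\frac{4e^6|F|^2\beta^2}{M^2}\,\frac{x^2+\xb^2}{x\xb}\bigg\{\sin^2\theta^*\\
 -\frac{2\lambda\sin\theta}{1+\cos^2\theta}\Big[\cos\theta-\frac{\alpha}{12\pi}\,h(x)\Big]\sin2\theta^*\cos\phi^*+\cO(\lambda^2)\bigg\}\,,
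\end{multline}
with
\begin{equation}
 h(x)=\Re\big[\xb\,G(x)-x\,G(\xb)\big]\,.
\end{equation}
If hard additional photons are accepted, the interference of~\eqref{eq:real} with double ISR has to be included. Two further NLO contributions are added as usual: the initial-state corrections, and the corrections to $\gamma^*(M^2)\to\pi^+\pi^-(\gamma)$ that also occur in a scan.

\subsection{Input values}

We expand $G=G_0+a_2G_2+\dots$ according to~\eqref{eq:gda}, and define $h_m$ accordingly. With $r=z/\zb$ we have $\xi_i=rc_i$, where $c_1=x/\xb$ and $c_2=e^{-i\pi}/\xb$. The function $R$ is removed by an integration by parts, using
\begin{equation}
 \frac{\partial R}{\partial\log r}=-\psi(\xi_1)-\psi(\xi_2)\,,\qquad R\big|_{r\to\infty}=-\tfrac12(\pi^2+l_0^2)\,.
\end{equation}
Apart from elementary terms, every $G_m$ then reduces to $W_j(c)=\int_0^\infty\dd r\,\psi(rc)/(1+r)^j$. Partial fractions give
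\begin{equation}
 W_1=\frac{\pi^2+\log^2c}{2(1+c)}\,,\qquad(1+c)\,W_j=c\,W_{j-1}-\frac{\log c-H_{j-2}}{j-1}\,,
\end{equation}
where $H_j$ are the harmonic numbers and $H_0=0$. With $l_i=\log c_i$ for $i=1,2$ and $P_i=\pi^2+l_i^2$ for $i=0,1,2$, the first two moments are
\begin{align}
 G_0={}&\frac32\bigg[\xb P_1+(3-2x)\Big(\frac{\xb P_2}{x^2}-\frac{2l_2}{x}\Big)-\frac{1-2x}{\xb}P_0+2(4x-3)\,l_1\bigg]\,,\label{eq:G0}\\
 G_2={}&6G_0-\frac{15}2\bigg[\xb^2(1+x+6x^2)P_1-\frac{\xb^2}{x^4}(15-5x-2x^2)P_2-\frac{1-2x}{\xb}P_0\nonumber\\
 &\qquad-(3-x-16x^2+12x^3)\,l_1+\frac{30-55x+21x^2+2x^3}{x^3}\,l_2\nonumber\\
 &\qquad-2-5x+6x^2-\frac{15-20x+4x^2}{x^2}\bigg]\,.\label{eq:G2}
\end{align}
The apparent poles at $x=0$ and $x=1$ cancel.

Below we set $M=0.775\,\GeV$ and use either $a_2=0$ or $a_2=0.13$. The latter is guided by the lattice value $0.132(27)$ at a scale of $2\,\GeV$~\cite{Braun}. Higher moments, higher waves, and $\cO(\alpha_s)$ corrections are neglected. All our numbers are direct evaluations of~\eqref{eq:G0} and~\eqref{eq:G2}. No Monte Carlo simulation or acceptance cut is involved.

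\subsection{BESIII-like and \texorpdfstring{$B$}{B} scenarios}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c||c|c||c}
$\cos\theta$ & $h_0$ & $h_2$ & $\delta_{\rm LT}$, $a_2=0$ & $\delta_{\rm LT}$, $a_2=0.13$ & $\delta_{\rm LL}/\lambda^2$, $a_2=0$\\ \hline\hline
0.2 & 3.17 & 8.10 & $-0.31\%$ & $-0.41\%$ & $-1.7\times10^{-3}$\\
0.5 & 9.67 & 26.2 & $-0.37\%$ & $-0.51\%$ & $-2.4\times10^{-3}$\\
0.8 & 22.9 & 67.2 & $-0.55\%$ & $-0.77\%$ & $-2.0\times10^{-3}$
\end{tabular}
\caption{The 2PE-FSR correction to the longitudinal--transverse term, $\delta_{\rm LT}$, and its longitudinal contribution to the rate, $\delta_{\rm LL}$. Both are even in $\cos\theta$.}
\label{tab:num}
\end{table}

The relative change of the $\sin2\theta^*\cos\phi^*$ term is $\delta_{\rm LT}=-\alpha h/(12\pi\cos\theta)$. It is shown in Table~\ref{tab:num} and depends on $s$ only through the scale of the $a_m$. For $\cos\theta=0.8$, the corresponding term in the curly bracket of~\eqref{eq:main} has a coefficient of $(6\text{--}9)\times10^{-4}$ in the BESIII-like scenario, $\sqrt s=4\,\GeV$. In the $B$ scenario, $\sqrt s=10\,\GeV$, it is about $3\times10^{-4}$.

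Existing generators do not contain this term. With an overall form factor, the 2PE-FSR amplitude is proportional to $F_\pi(s)\sim1/s$. With form factors in the loop, both exchanged photons are damped in the hard region that gives~\eqref{eq:fact}. In QCD these photons resolve the quarks, and there is no such damping.

Cuts on the momenta and polar angles of the pions depend on $\phi^*$ only at $\cO(\lambda)$. By Section~\ref{sec:power}, the interference class therefore changes the mass spectrum by a relative amount $\cO(\alpha\lambda^2)$, up to logarithms. One gauge-invariant part of this remainder follows from~\eqref{eq:total}, namely the interference of the two longitudinal amplitudes. Integrated over the pion angles and divided by the leading-order rate, it is
\begin{equation}
 \delta_{\rm LL}=-\frac{\alpha}{6\pi}\,\lambda^2\,\frac{\sin^2\theta}{1+\cos^2\theta}\,\Re\big[G(x)+G(\xb)\big]\,.
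\end{equation}
From Table~\ref{tab:num}, this is about $-8\times10^{-5}$ in the BESIII-like scenario and $-1\times10^{-5}$ in the $B$ scenario.

The FsQED values that serve as an error estimate in~\cite{McMule} are $-1.4(3)\times10^{-6}$ and $-3(4)\times10^{-8}$, respectively. They refer to fiducial cross sections, so the comparison is one of magnitude only. Still, a single QCD term that FsQED omits is far larger. We conclude that FsQED does not provide a reliable error for this class at high energies.

The rest of the $\cO(\alpha\lambda^2)$ term is not computed here and could have either sign. Allowing for two logarithms, its natural size is $(\alpha/\pi)\lambda^2\log^2\lambda^2$, or $9\times10^{-4}$ and $4\times10^{-4}$ in the two scenarios. These are estimates, not bounds. They are well below the percent-level differences between codes seen in~\cite{RMCL}. This indicates that the final-state effects relevant at that level are those of $\gamma^*(M^2)\to\pi^+\pi^-(\gamma)$ itself.

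\subsection{Other hadronic final states}

The kernel does not depend on the final state. On a vector resonance, the longitudinal ISR amplitude is multiplied by $1-\alpha\kappa G/(4\pi)$. Here $G$ is evaluated with the distribution amplitude of that resonance, and $\kappa$ is the ratio of the flavour sums of $e_f^3$ and $e_f$. For ideal mixing,
\begin{equation}
 \kappa_\rho=\tfrac13\,,\qquad\kappa_\omega=\tfrac79\,,\qquad\kappa_\phi=\tfrac19\,.
\end{equation}
The angular distribution~\eqref{eq:main} thus also holds for $\phi\to K\bar K$, with $h\to h/3$. It holds for $\omega\to\pi^+\pi^-\pi^0$ with $h\to7h/3$, if $\theta^*$ and $\phi^*$ denote the normal to the decay plane. The latter channel cannot be treated in scalar QED.

\section{Outlook}\label{sec:out}

For large-angle radiative return with $M\ll\sqrt s$, the $C$-even interference class at NLO is now known at its first non-vanishing power and at lowest order in $\alpha_s$. The only hadronic input is the two-pion distribution amplitude, whose normalisation is fixed by the pion form factor. Both terms in~\eqref{eq:two} are separately finite, so they can be added to a generator without changing its infrared treatment.

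Two problems remain. First, the complete $\cO(\alpha M^2/s)$ correction to the mass spectrum requires the transverse 2PE-FSR amplitude. It involves twist-three operators, including one with the photon field strength. Second, KLOE has no hard scale, and a dispersive description of $\gamma^*\gamma^*\to\pi^+\pi^-\gamma$ is still needed there. Equation~\eqref{eq:fact} provides a high-energy limit against which such a description can be tested.

\end{document}
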